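# Bounds on the kaon electromagnetic form factor at small timelike momentum transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use data on $e^+e^-\to K^+K^-$, with the two-pion and $\phi$ contributions to the discontinuity, to bound the charged-kaon form factor for $0<q^2<0.125\ {\rm GeV}^2$. No weak-decay model is needed. The $\omega$ coupling, the zeros of the form factor and its phase above 1.05 GeV are left arbitrary. We find $0.321(6)\le\langle r_K^2\rangle\le0.366(13)\ {\rm fm}^2$ and tabulate the corresponding limits on $|F_K|^2$. Once the radius is given, the quantities left arbitrary can move $F_K$ by only $\pm0.001$ in this range of $q^2$.

## 1. Introduction

Analyticity and unitarity fix the pion form factor near $q^2=0$ to a few parts per thousand, without any parametrization [1]. The charged kaon is harder. Elastic $eK$ scattering reaches only $q^2<0$, and gives $\langle r_K^2\rangle=0.314(35)\ {\rm fm}^2$ [2]. Annihilation data begin at $4m_K^2$, so the $\rho$ and $\omega$ lie in an unmeasured gap.

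Lowe and Scadron [3] obtained $|F_K|^2$ for $0<q^2<0.125\ {\rm GeV}^2$, with errors of about 0.08, from $K^+\to\pi^+e^+e^-$. They took the decay amplitude, apart from a pion loop, to be proportional to $F_\pi-F_K$. This is a model assumption, because the amplitude also contains local weak terms [4].

The most precise later analysis is by Stamen *et al.* [5], who find $\langle r_K^2\rangle=0.359(3)\ {\rm fm}^2$. They treat the two-pion cut dispersively and fit the $\omega$ and $\phi$ residues. All heavier states are represented by one effective pole in each isospin channel, and the annihilation data above the $\phi$ region are not fitted. A preliminary lattice calculation, at one lattice spacing, gives $0.373(4)\ {\rm fm}^2$ [6].

Unitarity bounds would avoid effective poles, but the cut below $4m_K^2$ obstructs them [7, 8]. Simula and Vittorio [9] recently applied such bounds to the spacelike kaon data, estimating the contribution of this cut with a resonance model.

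Here we eliminate the $\omega$ residue exactly and replace the effective poles by the measured $|F_K|$. To our knowledge, this gives the first two-sided bounds on $F_K$ at small $q^2$ from annihilation data that need no model of the excited vector mesons. The allowed range of the radius is narrower than the one-standard-deviation range from $eK$ scattering. It is wider than the error quoted in [5], which is conditional on the effective poles.

The mathematical tools are established ones. Poles are removed by Blaschke factors, as in [10]. A known low-energy discontinuity was combined with a bound on the modulus for the $\omega\pi$ form factor in [11]. Optimality rests on Nehari's theorem [12].

In section 2, we derive the basic inequality. Sections 3 and 4 give its input above and below 1.05 GeV. We bound the radius in section 5 and the form factor in section 6, and collect the results in section 7. Our numbers follow from the stated input by elementary quadrature, and no fit is made.

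## 2. Annihilation data and the kaon form factor

We write $t=q^2$, use $s$ for points on the cut, and work in GeV units. Put $t_0=4m_\pi^2$ and $t_1=1.05^2$. We use three properties of $F_K$.

(a) It is real analytic in the plane cut from $t_0$, with $F_K(0)=1$. At large $|t|$, $tF_K(t)$ is bounded, as QCD predicts.

(b) Above $t_1$ its modulus is limited by data:
$$s|F_K(s)|\le y(s).\tag{1}$$

(c) Below $t_1$,
$${\rm Im}F_K(s)=\tfrac12\kappa(s)\,{\rm Im}F_\pi(s)+{\rm Im}F_\phi(s)+\pi g_\omega\,\delta(s-m_\omega^2).\tag{2}$$

The $\phi$ term and a band for $\kappa(s)$ are given in section 4. The $\omega$ is treated as a narrow pole, and its residue $g_\omega$ is arbitrary.

The variable
$$z=\frac{1-\sqrt{1-t/t_1}}{1+\sqrt{1-t/t_1}},\qquad t=\frac{4t_1z}{(1+z)^2},\tag{3}$$
maps the cut plane onto the unit disc, slit along $x_0\le z<1$ with $x_0=0.01832$. The $\omega$ lies at $z=0.2000$. Define
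$$f(z)=W(z)F_K(t),\qquad W(z)=\frac{1-5z}{(1-z/5)(1+z)^2}.\tag{4}$$
The zero of $W$ cancels the $\omega$ pole. Thus $f$ is bounded, and ${\rm Im}f$ on the slit does not contain $g_\omega$.

On the circle $z=e^{i\theta}$ we have $s=t_1/\cos^2(\theta/2)$, $|1+z|^2=4t_1/s$ and $|1-5z|=5|1-z/5|$. Equation (1) therefore becomes
$$|f(e^{i\theta})|\le w(\theta)\equiv\frac{5y(s)}{4t_1}.\tag{5}$$
The Taylor coefficients $f_n$ of $f$ begin with $f_0=1$ and $f_1=4t_1F_K'(0)-6.8$, so that
$$\langle r_K^2\rangle=6F_K'(0)=0.05298\,(6.8+f_1)\ {\rm fm}^2.\tag{6}$$

Now integrate $z^{-n-1}f(z)$ around the boundary of the slit disc. For every integer $n$, Cauchy's theorem gives
$$f_n=c_n+\mu_n,\tag{7}$$
where $f_n=0$ for $n<0$. The circle and the slit contribute, respectively,
$$c_n=\frac1{2\pi}\int_{-\pi}^{\pi}f(e^{i\theta})e^{-in\theta}d\theta,\qquad \mu_n=\frac1\pi\int_{x_0}^1\frac{{\rm Im}f(x+i0)}{x^{n+1}}\,dx.\tag{8}$$
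The $\mu_n$ follow from equation (2). Hence all $c_n$ with $n\le0$ are known, although the phase of $f$ on the circle is not.

Let $p(z)=\sum p_jz^j$ be a real polynomial and $N$ an integer. Averaging $z^{-N}p^2f$ over the circle and using equation (5), we obtain
$$\Big|\sum_{j,k}p_jp_k\,c_{N-j-k}\Big|\le T[p]\equiv\sum_{j,k}p_jp_k\,T_{|j-k|},\tag{9}$$
where
$$T_n=\frac1\pi\int_0^\pi w(\theta)\cos n\theta\,d\theta.\tag{10}$$
For $N=1$ and $p_0=1$, equations (7) and (9) give
$$\big|f_1+2p_1-S[p]\big|\le T[p],\qquad S[p]=\sum_{j,k}p_jp_k\,\mu_{1-j-k}=\frac1\pi\int_{x_0}^1\frac{p(x)^2\,{\rm Im}f}{x^2}\,dx.\tag{11}$$
Every choice of $p$ thus gives valid upper and lower bounds on the radius.

Taken together, these inequalities exhaust the information in equations (1) and (2). Suppose that some value of $f_1$ satisfies equation (9), with $N=1$, for all $p$. The form on the left is real and symmetric, so polarization gives
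$$\Big|\sum_{j,k}p_jp'_k\,c_{1-j-k}\Big|^2\le T[p]\,T[p'].$$
For $w$ bounded above and away from zero, Nehari's theorem [12] then supplies a function $g$ on the circle with $|g|\le w$ and Fourier coefficients $g_n=c_n$ for $n\le1$. (The weight is reduced to unity by absorbing into $p$ and $p'$ the outer function of modulus $\sqrt w$.) Symmetrizing under $\theta\to-\theta$ makes all the $g_n$ real.

Consider now
$$\tilde f(z)=\frac1\pi\int_{x_0}^1\frac{{\rm Im}f(x)}{x-z}\,dx+\sum_{n\ge0}g_nz^n.$$
On the circle the integral equals $-\sum_{n<0}\mu_nz^n=\sum_{n<0}c_nz^n$, so $\tilde f=g$ there. The function $\tilde f/W$ is therefore correctly normalized, satisfies equations (1) and (2) for some $g_\omega$, and has the chosen slope.

## 3. The modulus above the $\phi$

We use the SND cross sections [13] up to 2 GeV and the BESIII form factors [14] up to 3.08 GeV. The cross section is
$$\sigma=\frac{\pi\alpha^2}{3s}\Big(1-\frac{4m_K^2}{s}\Big)^{3/2}\frac{1+C_{FS}}{|1-\Delta\alpha|^2}\,|F_K|^2.\tag{12}$$
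The final-state correction $C_{FS}$ falls from 3% at 1.05 GeV to 0.9% at 2 GeV [13]. We remove vacuum polarization from both data sets with the approximation $\Delta\alpha=0.018+5.1\times10^{-4}s/(s-m_\phi^2)$.

Table 1 lists $y$ in $10^\circ$ bins of $\theta$. The first five entries come from linear interpolation of the smooth product $(s-m_\phi^2)|F_K|$. The next nine are bin averages of the data.

The last four entries are ceilings. The measured $s|F_K|$ is 1.0 at 3.08 GeV, and 0.76(2) and 0.77(4) at 3.77 and 4.17 GeV [15]. It then falls towards the smaller perturbative value [16], and we assume that it does not rise again. Narrow quarkonium peaks are omitted.

**Table 1.** The function $y(s)$, in GeV².

| $\theta$ | $\sqrt s$ | $y$ | $\theta$ | $\sqrt s$ | $y$ |
|---|---|---|---|---|---|
| 5° | 1.051 | 6.65 | 95° | 1.554 | 2.16 |
| 15° | 1.059 | 5.60 | 105° | 1.725 | 1.39 |
| 25° | 1.075 | 4.42 | 115° | 1.954 | 1.08 |
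| 35° | 1.101 | 3.48 | 125° | 2.274 | 1.20 |
| 45° | 1.137 | 2.81 | 135° | 2.744 | 1.03 |
| 55° | 1.184 | 2.45 | 145° | 3.49 | 0.95 |
| 65° | 1.245 | 2.21 | 155° | 4.85 | 0.80 |
| 75° | 1.323 | 2.12 | 165° | 8.04 | 0.80 |
| 85° | 1.424 | 2.11 | 175° | 24.1 | 0.80 |

The midpoint rule applied to equation (10) gives
$$T_0=2.649,\qquad T_1=1.162,\qquad T_2=0.450.\tag{13}$$
We assign an error of 2% to $T[p]$. This allows for statistics, interpolation and radiative corrections, in addition to the SND systematic error, which is below 1% in $|F_K|$ up to 1.8 GeV.

## 4. The discontinuity below 1.05 GeV

Table 2 gives our reference values of ${\rm Im}F_\pi=|F_\pi|\sin\delta_1^1$. The phase is that of [17], continued smoothly above 0.8 GeV. The modulus is that of [1] at low energy, joined to a Gounaris–Sakurai shape [18] through the $\rho$. Near threshold we interpolate after dividing by $(s-t_0)^{3/2}/\sqrt s$.

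This table only sets the unit in which $\kappa$ is measured. As a check, its dispersion integral gives $\langle r_\pi^2\rangle=0.434\ {\rm fm}^2$, against $0.432(4)\ {\rm fm}^2$ in [1].

**Table 2.** Reference values of ${\rm Im}F_\pi$.

| $s$ | ${\rm Im}F_\pi$ | $s$ | ${\rm Im}F_\pi$ | $s$ | ${\rm Im}F_\pi$ |
|---|---|---|---|---|---|
| 0.10 | 0.0066 | 0.45 | 2.00 | 0.80 | 1.79 |
| 0.15 | 0.040 | 0.50 | 3.62 | 0.85 | 1.38 |
| 0.20 | 0.097 | 0.55 | 5.71 | 0.90 | 1.10 |
| 0.25 | 0.192 | 0.60 | 6.38 | 0.95 | 0.90 |
| 0.30 | 0.348 | 0.65 | 5.03 | 1.00 | 0.76 |
| 0.35 | 0.615 | 0.70 | 3.47 | 1.05 | 0.65 |
| 0.40 | 1.10 | 0.75 | 2.44 | 1.10 | 0.57 |

In the elastic region, unitarity makes $\kappa$ the ratio of the $\pi\pi\to K\bar K$ and $\pi\pi\to\pi\pi$ P waves, normalized to one in the SU(3) limit. Scattering data constrain it in two ways. First, at threshold, dividing each P wave by its current-algebra value gives
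$$\kappa(t_0)=\frac{m_\pi}{m_K}\,\frac{C^-_{00}+4C^-_{10}+\dots}{24\pi a_1^1}.\tag{14}$$
Here $a_1^1=0.0379$ [17] and the $\pi K$ subthreshold coefficients $C^-_{ij}$ are in pion-mass units. With the determinations in [19], the two terms shown give values from 1.00(4) to 1.09(4).

Second, the two-pion contribution to the kaon charge is 0.49(6) or 0.54(7) for the two inputs of [5]. Table 2 with $\kappa=1$ gives 0.51. On this evidence we adopt, as an input assumption,
$$0.85\le\kappa(s)\le1.15\quad(s<m_\omega^2),\qquad 0.75\le\kappa(s)\le1.5\quad(m_\omega^2<s<t_1).\tag{15}$$
The second band is wider to allow for inelastic states and the positive three-pion tail of the $\omega$.

For the $\phi$ we use the line shape of [5],
$$F_\phi(s)=\frac{c_\phi}{3}\,\frac{m_\phi^2}{m_\phi^2-s-i\sqrt s\,\Gamma_\phi(s)},\tag{16}$$
with $c_\phi=0.976(5)$, $m_\phi=1019.22$ MeV and $\Gamma_\phi=4.207$ MeV. These parameters are fixed by the peak and are insensitive to the background. The energy dependence of the width is that of equation (14) of [5], with fractions 0.500, 0.345 and 0.155 for $K^+K^-$, $K^0\bar K^0$ and $3\pi$. We enlarge the error on this term to 2% to allow for the shape of its tails.

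The resulting moments are in table 3. We evaluate them using $dx/(1+x)^2=ds/(4t_1v)$, where $v=\sqrt{1-s/t_1}$, and integrate in $v$ near $t_1$. For comparison, a $\phi$ of zero width would give $\mu_n=-1.998\times0.6124^{1-n}$.

**Table 3.** Contributions to the moments $\mu_n$, for $\kappa=1$.

| Source | $\mu_1$ | $\mu_0$ | $\mu_{-1}$ | $\mu_{-2}$ | $\mu_{-3}$ |
|---|---|---|---|---|---|
| Continuum, $s<m_\omega^2$ | 0.718 | 0.076 | 0.009 | 0.001 | 0.000 |
| Continuum, $s>m_\omega^2$ | −0.349 | −0.150 | −0.078 | −0.049 | −0.034 |
| $\phi$ | −2.056 | −1.310 | −0.845 | −0.553 | −0.369 |

## 5. The slope at $q^2=0$

With $p=1+0.7z$, equation (11) gives
$$f_1\le-1.4+0.829\,\kappa_1-0.597\,\kappa_2-4.304+5.574.\tag{17}$$
With $p=1-1.1z+0.2z^2$, it gives
$$f_1\ge2.2+0.565\,\kappa_1-0.124\,\kappa_2-0.306-3.073.\tag{18}$$
In each line the terms are $-2p_1$, the three rows of table 3, and $\pm T[p]$.

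The numbers $\kappa_1$ and $\kappa_2$ are weighted means of $\kappa(s)$ below and above $m_\omega^2$. Since $p^2W$ has a fixed sign on each interval, they lie in the bands (15) whatever the shape of $\kappa(s)$. For $\kappa=1$ we have $-0.738\le f_1\le0.102$, and equation (6) gives
$$0.321(6)\ {\rm fm}^2\le\langle r_K^2\rangle\le0.366(13)\ {\rm fm}^2.\tag{19}$$

The errors combine in quadrature the outward shifts of $f_1$ due to $\kappa_1$, $\kappa_2$, the $\phi$ and $T[p]$. These are 0.085, 0.062, 0.006 and 0.061 for the lower bound, and 0.124, 0.149, 0.086 and 0.111 for the upper bound. Adding them linearly instead gives the range 0.310 to 0.391 fm².

We can check the method on $F=\frac23m_\omega^2/(m_\omega^2-t)+\frac13m_\phi^2/(m_\phi^2-t)$, whose mean square radius is 0.329 fm². Its modulus gives $T_{0,1,2}=2.329,\ 1.140,\ 0.640$, and its moments are $\mu_n=-2.047\times0.6124^{1-n}$. The same two polynomials return the limits 0.328 and 0.333 fm².

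A weaker lower bound survives if we discard section 4 and assume only that ${\rm Im}F_K\ge0$ below $t_1$. Repeat section 2 with $W=(1+z)^{-2}$. Then $w$ is divided by 5 and $S[p]\ge0$, so that $4t_1F_K'(0)\ge2-2p_1-T[p]/5$. For $p=1-2.8z+z^2$, equation (13) gives $T[p]=13.95$, and hence
$$\langle r_K^2\rangle\ge0.255(3)\ {\rm fm}^2.\tag{20}$$

Table 4 compares equation (19) with earlier values. The two quark-loop predictions of [3] are excluded, although both are within two standard deviations of the $eK$ result. We also find $\langle r_\pi^2\rangle-\langle r_K^2\rangle\ge0.066(14)\ {\rm fm}^2$. This establishes the sign of $F_\pi-F_K$ at small $q^2$, which was an input in [3].

**Table 4.** Mean square radius of the charged kaon.

| Method | $\langle r_K^2\rangle$ (fm²) |
|---|---|
| Linear $\sigma$ model [3] | 0.247 |
| Quark triangle [3] | 0.264 |
| Vector meson dominance [3] | 0.329 |
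| $eK$ scattering [2] | 0.314(35) |
| Dispersive fit with effective poles [5] | 0.359(3) |
| Lattice, one spacing [6] | 0.373(4) |
| Equation (19) | 0.321(6) to 0.366(13) |

The value of [5] lies inside our interval, but its error depends on the effective poles. To see this, take the isoscalar amplitude of [5] with zero widths. Move the effective pole from 1.42 to 1.68 GeV, keeping $F_K(0)$ and the background at the $\phi$ fixed. The $\omega$ coefficient changes from 0.245 to 0.256, and $\langle r_K^2\rangle$ rises by 0.006 fm², twice the quoted error. Equation (19) involves no such choice.

## 6. The form factor for $0<q^2<0.125\ {\rm GeV}^2$

Cauchy's formula with two subtractions reads
$$W(z)F_K(t)=1+f_1z+z^2\,[J(z)+R(z)],\tag{21}$$
where
$$J(z)=\frac1\pi\int_{x_0}^1\frac{{\rm Im}f(x)\,dx}{x^2(x-z-i0)},\qquad R(z)=\sum_{n\ge2}c_nz^{n-2}.\tag{22}$$
Apart from the radius, all dependence on $g_\omega$ and on the region above $t_1$ is in $R$.

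To bound $R$, take $N=2$ and $p=1\pm z^2$ in equation (9):
$$|c_2\pm2c_0+c_{-2}|\le2T_0\pm2T_2.\tag{23}$$
Table 3 gives $c_0=1-\mu_0=2.384$ and $c_{-2}=-\mu_{-2}=0.601$, so $-0.23\le c_2\le0.83$. With all inputs at their least favourable limits, this becomes $-0.45\le c_2\le1.13$.

In our range $z\le0.0301$, and $|c_n|\le T_0$, so the higher terms of $R$ total less than 0.085. Therefore $R=0.35\pm0.9$. Since $z^2/W\le0.00113$, the resulting uncertainty in $F_K$ is $\pm0.001$.

We split ${\rm Re}\,J=J_1+J_2+J_\phi$ according to the rows of table 3, with $\kappa=1$. For $z<x_0$ each integrand has a fixed sign, so the error in $J$ is at most $0.15J_1+0.5|J_2|+0.02|J_\phi|$.

For $z>x_0$ the principal value requires some smoothness. We assume $|d\kappa/dx|\le4$, or about $1\ {\rm GeV}^{-2}$ in terms of $s$, on the interval $I=[x_0,2z-x_0]$. On $I$ write $\kappa(x)=\kappa(z)+[\kappa(x)-\kappa(z)]$. The reference density ${\rm Im}f/(\pi x^2)$ increases on $I$, so its principal-value integral over $I$ is positive. The first term is therefore covered by the previous estimate. The second adds at most four times the integral of the density over $I$, which is 0.06 and 0.20 at the last two points of table 5.

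Adding these errors linearly, we can write equation (21) as
$${\rm Re}\,F_K(q^2)=A+B\,\Big(\frac{\langle r_K^2\rangle}{{\rm fm}^2}-0.36\Big)\pm\delta,\tag{24}$$
with the coefficients of table 5. The imaginary part is given by equation (2), and is 0.003 and 0.008 at the last two points.

**Table 5.** The integrals in equation (22) and the coefficients in equation (24), at five of the points of [3].

| $q^2$ (GeV²) | $z$ | $J_1$ | $J_2$ | $J_\phi$ | $A$ | $B$ | $\delta$ |
|---|---|---|---|---|---|---|---|
| 0.0244 | 0.00560 | 9.6 | −1.0 | −3.3 | 1.0393 | 0.110 | 0.0001 |
| 0.0494 | 0.01146 | 11.0 | −1.0 | −3.3 | 1.0837 | 0.234 | 0.0005 |
| 0.0744 | 0.01747 | 13.6 | −1.0 | −3.4 | 1.1335 | 0.373 | 0.0013 |
| 0.0994 | 0.02362 | 17.0 | −1.1 | −3.4 | 1.1909 | 0.527 | 0.0028 |
| 0.1194 | 0.02865 | 16.0 | −1.1 | −3.4 | 1.2397 | 0.664 | 0.0042 |

As a check on the integrals, we apply equation (21) to the pion, using its measured radius, ${\rm Re}\,J=2(J_1+J_2)$ and $R=0$. At $q^2=0.1194\ {\rm GeV}^2$ this gives $|F_\pi|^2=1.705$. Interpolation in [1] gives 1.707(7).

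Table 6 gives the results for $|F_K|^2$. The third column uses equation (19) widened by its errors, that is, 0.315 to 0.379 fm², together with $\delta$. It involves no spacelike kaon data and no lattice input. The last two columns show what equation (24) gives when the radius is supplied from elsewhere.

**Table 6.** Values of $|F_K(q^2)|^2$.

| $q^2$ (GeV²) | Ref. [3] | Present bounds | Radius from [5] | Radius from [6] |
|---|---|---|---|---|
| 0.0244 | 1.071(83) | 1.070 – 1.085 | 1.080(1) | 1.083(1) |
| 0.0494 | 1.150(82) | 1.151 – 1.185 | 1.174(3) | 1.181(3) |
| 0.0744 | 1.242(82) | 1.244 – 1.304 | 1.284(5) | 1.296(6) |
| 0.0994 | 1.344(81) | 1.356 – 1.449 | 1.417(10) | 1.435(12) |
| 0.1194 | 1.431(82) | 1.454 – 1.579 | 1.535(15) | 1.558(17) |

The half-widths of our bounds are smaller than the errors of [3] by a factor that runs from 11 at the first point to 1.3 at the last.

The central values of [3] lie at or below our lower bound. This can be traced to the narrow $\rho$ pole used there for $F_\pi$, which has too small a slope and no two-pion cut. With the pion radius of [1], the decay model of [3] would instead give $\langle r_K^2\rangle=0.368(5)\ {\rm fm}^2$, compatible with our upper bound.

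## 7. Summary

We have bounded the charged-kaon form factor for $0<q^2<0.125\ {\rm GeV}^2$ using three moments of the measured $|F_K|$, the $\phi$ line shape and a band for the low-energy continuum. The results are equation (19) and table 6. They are conditional on that band and on the ceiling for $s|F_K|$ above 3 GeV. They do not depend on the weak-decay model of [3], the effective poles of [5] or the value of the $\omega$ coupling.

We have not reduced the nominal error of [5]. We have shown what range remains when its effective poles are replaced by data, and that nearly all of this range comes from the radius. A better measurement or lattice calculation of that one number will fix $F_K$ over the whole interval through equation (24).

## References

[1] B. Ananthanarayan, I. Caprini and D. Das, Phys. Rev. D 98, 114015 (2018), arXiv:1810.09265.

[2] E. B. Dally *et al.*, Phys. Rev. Lett. 45, 232 (1980); S. R. Amendolia *et al.*, Phys. Lett. B 178, 435 (1986). The average is that of the Particle Data Group, as quoted in [5].

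[3] J. Lowe and M. D. Scadron, *The pion and kaon electromagnetic form factors*, arXiv preprint (March 2005).

[4] G. Ecker, A. Pich and E. de Rafael, Nucl. Phys. B 291, 692 (1987). For a recent dispersive treatment of the decay, see V. Bernard, S. Descotes-Genon, M. Knecht and B. Moussallam, arXiv:2601.05878.

[5] D. Stamen, D. Hariharan, M. Hoferichter, B. Kubis and P. Stoffer, Eur. Phys. J. C 82, 432 (2022), arXiv:2202.11106.

[6] K. Sato, H. Watanabe and T. Yamazaki, arXiv:2412.18166.

[7] W. W. Buck and R. F. Lebed, Phys. Rev. D 58, 056001 (1998).

[8] A. Gopal and N. Gubernari, arXiv:2412.04388.

[9] S. Simula and L. Vittorio, arXiv:2509.00412.

[10] C. G. Boyd, B. Grinstein and R. F. Lebed, arXiv:hep-ph/9508211.

[11] B. Ananthanarayan, I. Caprini and B. Kubis, arXiv:1410.6276; I. Caprini, Phys. Rev. D 92, 014014 (2015).

[12] Z. Nehari, Ann. Math. 65, 153 (1957).

[13] M. N. Achasov *et al.* (SND), arXiv:1608.08757.

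[14] M. Ablikim *et al.* (BESIII), arXiv:1811.08742.

[15] K. K. Seth *et al.*, Phys. Rev. Lett. 110, 022002 (2013).

[16] J. P. Lees *et al.* (BaBar), arXiv:1507.04638.

[17] G. Colangelo, J. Gasser and H. Leutwyler, Nucl. Phys. B 603, 125 (2001).

[18] G. J. Gounaris and J. J. Sakurai, Phys. Rev. Lett. 21, 244 (1968).

[19] P. Büttiker, S. Descotes-Genon and B. Moussallam, arXiv:hep-ph/0310283; J. R. Peláez and A. Rodas, arXiv:2010.11222.
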